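\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{Diophantine exponents of lattices and edge stars of Klein polyhedra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\ang}{ang}
\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\starv}{\textup{St}_{\vec v}}
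\newcommand{\starw}{\textup{St}_{\vec w}}

\begin{document}

\maketitle

\begin{abstract}
  Bigushev and German bounded the Diophantine exponent of a three-dimensional lattice in terms of the determinants of the edge stars of its Klein polyhedra. We give a short proof of their theorem, with the same constant $2/3$. The proof has no case analysis and works in every dimension $n\geq2$, where it gives the constant $(n-1)/n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Irrationality exponent.}

For an irrational number $\theta=[a_0;a_1,a_2,\ldots]$, let $\mu(\theta)$ be the supremum of those $\gamma$ for which infinitely many fractions $p/q$ satisfy $|\theta-p/q|\leq q^{-\gamma}$. This exponent can be read off from the continued fraction: if $q_k$ is the denominator of the $k$th convergent, then
\begin{equation}\label{eq:mu}
  \mu(\theta)=2+\limsup_{k\to\infty}\frac{\log a_{k+1}}{\log q_k}\,.
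\end{equation}
Both sides of \eqref{eq:mu} have geometric counterparts which make sense in any dimension.

\paragraph{Klein polygons.}

Two lines $y=\theta_1x$ and $y=\theta_2x$ with distinct irrational slopes cut the plane into four angles. Taking the convex hull of the nonzero integer points of each angle, one gets four \emph{Klein polygons}. If the two edges at a vertex $\vec v$ have primitive integer directions $\vec r_1,\vec r_2$, the \emph{integer angle} at $\vec v$ is $\ang(\vec v)=|\det(\vec r_1,\vec r_2)|$. Far from the origin, the vertices encode the convergents of $\theta_1$ and $\theta_2$, and the integer angles are their partial quotients (see \cite{bigushev_german}, \cite{german_problems} and the book \cite{karpenkov}).

\paragraph{Diophantine exponent of a lattice.}

For $\vec x=(x_1,\ldots,x_n)\in\R^n$ we write $|\vec x|=\max_j|x_j|$ and $\Pi(\vec x)=|x_1\cdots x_n|^{1/n}$.

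\begin{definition}
  A lattice $\La\subset\R^n$ of rank $n$ has \emph{Diophantine exponent}
  \[
    \omega(\La)=\sup\Big\{\gamma\in\R\ \Big|\ \Pi(\vec x)\leq|\vec x|^{-\gamma}\text{ for infinitely many }\vec x\in\La\Big\}.
  \]
\end{definition}

For the lattice of points $(q\theta_1-p,\,q\theta_2-p)$ with $p,q\in\Z$, formula \eqref{eq:mu} becomes
\begin{equation}\label{eq:planar}
  \omega(\La)=\frac12\limsup_{|\vec v|\to\infty}\frac{\log(\ang(\vec v))}{\log|\vec v|}\,,
\end{equation}
where $\vec v$ runs over the vertices of the four Klein polygons. German \cite[Section 4.1]{german_problems} asked how \eqref{eq:planar} extends to higher dimensions. Bigushev and German \cite{bigushev_german} proved the upper bound for $\omega(\La)$ in dimension three, with $2/3$ in place of $1/2$ (see also the survey \cite[Section 7.3]{german_survey}). Our aim is to give a simpler proof of that bound.

\section{Statement of the main result}\label{sec:statement}

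Fix $n\geq2$ and linearly independent linear forms $L_1,\ldots,L_n$ on $\R^n$, none of which vanishes at a nonzero integer point. Every choice of signs in the inequalities $\pm L_1\geq0,\ldots,\pm L_n\geq0$ defines a cone. The convex hull of the nonzero integer points of such a cone is a \emph{Klein polyhedron}.

By a result of Moussafir \cite{moussafir}, under our assumption a Klein polyhedron meets every convex polytope in a convex polytope (possibly empty). So it is closed, and near each vertex it coincides with a polyhedral cone. This is the only result on Klein polyhedra that we use. It is already needed for the following definition, taken from \cite{german_2007}.

\begin{definition}\label{def:star}
  Let $\vec r_1,\ldots,\vec r_k$ be the primitive integer vectors directed along the edges leaving a vertex $\vec v$ of a Klein polyhedron. The \emph{determinant of the edge star} $\starv$ is
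  \[
    \det\starv=\sum_{1\leq i_1<\ldots<i_n\leq k}|\det(\vec r_{i_1},\ldots,\vec r_{i_n})|.
  \]
\end{definition}

Klein polyhedra are $n$-dimensional, so $\det\starv$ is a positive integer.

\begin{theorem}\label{t:main}
  With $L_1,\ldots,L_n$ as above, let $\cV$ be the set of vertices of all $2^n$ Klein polyhedra, and let $\La=\big\{(L_1(\vec z),\ldots,L_n(\vec z))\,\big|\,\vec z\in\Z^n\big\}$. Then
  \begin{equation}\label{eq:main}
    \omega(\La)\leq\frac{n-1}{n}
    \limsup_{\substack{\vec v\in\cV,\ |\vec v|>1\\ |\vec v|\to\infty}}\frac{\log(\det\starv)}{\log|\vec v|}\,.
  \end{equation}
\end{theorem}

The case $n=3$ is \cite[Theorem 1]{bigushev_german}. For $n\geq4$ we know of no earlier proof, although a related qualitative statement is known in all dimensions: $\Pi$ is bounded away from zero on $\La\setminus\{\vec 0\}$ exactly when the facets and edge stars of one Klein polyhedron have bounded determinants \cite{german_2007}.

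The proof in \cite{bigushev_german} treats an arbitrary vertex. With the help of an auxiliary Klein polygon and a case analysis of a plane section, it finds three edges whose determinant is comparable to the product of their lengths. We avoid the search for such edges. We take a vertex that minimizes a suitable linear form, and observe that $\det\starv$ bounds \emph{all} the primitive edge vectors at that vertex.

Some ingredients come from earlier work. The rescaling of coordinates and the use of integer determinants formed by a vertex and $n-1$ of its edges are present in \cite{bigushev_german}. Our Step~1 is closest to German's estimate in \cite{german_2007}, which bounds the determinant of a facet of the polar polyhedron by $(\det\starv)^{n-1}$. That estimate also combines integrality with the fact that a vertex lies inside the cone of its edges.

\section{Proof of Theorem \ref{t:main}}\label{sec:proof}

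Write $A\vec z=(L_1(\vec z),\ldots,L_n(\vec z))$. A common positive factor in the forms affects neither side of \eqref{eq:main}, so we assume $|\det A|=1$. The determinant of any $n$ vectors of $\La=A\Z^n$ is then an integer.

The map $A$ takes the Klein polyhedra to the convex hulls of the nonzero points of $\La$ in the orthants. Their vertices form the set $\cW=A\cV$. For $\vec w=A\vec v\in\cW$ we put $\vec p_i=A\vec r_i$ and $\det\starw=\det\starv$. The sum in Definition \ref{def:star} does not change when the $\vec r_i$ are replaced by the $\vec p_i$.

\begin{proposition}\label{prop:main}
  For every nonzero $\vec x\in\La$ there is a vertex $\vec w\in\cW$ such that
  \[
    |\vec w|\leq n|\vec x|
    \qquad\text{and}\qquad
    \Pi(\vec x)^{-n}\leq n^n(1+\det\starw)^{n-1}.
  \]
\end{proposition}

\begin{proof}
  Let $\cO$ be the orthant containing $\vec x$, and let $\cK$ be the convex hull of $\cO\cap\La\setminus\{\vec 0\}$.

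  \paragraph{Step 1. The cone at a vertex.}

  Let $\vec w$ be any vertex of $\cK$ and put $\Delta=\det\starw$. The set $\cK-\vec w$ generates the same convex cone $\cC$ as the edge vectors $\vec p_1,\ldots,\vec p_k$. We claim that
  \begin{equation}\label{eq:key}
    \Delta\vec w-\vec p_i\in\cC,\qquad i=1,\ldots,k.
  \end{equation}

  If $\vec y\in\cO\cap\La$, then $\vec w+\vec y\in\cK$, so $\vec y\in\cC$. The rays through such points $\vec y$ are dense in $\cO$ and $\cC$ is closed, whence $\cO\subset\cC$. As $\vec w$ has no zero coordinate, it is an interior point of $\cC$.

  Each facet of $\cC$ contains $n-1$ linearly independent edge vectors. Therefore $\cC$ is defined by inequalities $g\geq0$, where each $g$ is a nonzero linear form of the shape
  \[
    g(\vec y)=\pm\det(\vec p_{j_1},\ldots,\vec p_{j_{n-1}},\vec y).
  \]
  The number $g(\vec w)$ is an integer, and it is positive because $\vec w$ is interior. The number $g(\vec p_i)$ is either zero or one of the terms of the sum defining $\Delta$. Hence $g(\Delta\vec w-\vec p_i)\geq\Delta-\Delta=0$, which proves \eqref{eq:key}.

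  \paragraph{Step 2. Choice of the vertex.}

  The linear form
  \[
    f(\vec y)=\frac{y_1}{x_1}+\ldots+\frac{y_n}{x_n}
  \]
  coincides on $\cO$ with the norm $\sum_j|y_j/x_j|$. So it attains its minimum over $\cK$ on a compact face, and thus at a vertex. Let $\vec w$ be such a vertex. Then $f(\vec w)\leq f(\vec x)=n$, and in particular $|\vec w|\leq n|\vec x|$. By minimality $f\geq0$ on $\cC$, so \eqref{eq:key} gives $f(\vec p_i)\leq\Delta f(\vec w)$. Thus
  \begin{equation}\label{eq:short}
    f(\vec w)\leq n,\qquad f(\vec w+\vec p_i)\leq n(1+\Delta),\qquad i=1,\ldots,k.
  \end{equation}

  \paragraph{Step 3. A determinant estimate.}

  The edge vectors span $\R^n$, so we may number them so that $\vec w,\vec p_1,\ldots,\vec p_{n-1}$ are linearly independent. Every edge of $\cK$ is the convex hull of its lattice points, so $\vec w+\vec p_i\in\cK\subset\cO$.

  Take the matrix with columns $\vec w,\vec w+\vec p_1,\ldots,\vec w+\vec p_{n-1}$. Its determinant is a nonzero integer. Divide its $j$th row by $x_j$ for each $j$. The new matrix has nonnegative entries, so the absolute value of its determinant is at most the product of its column sums. This gives
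  \begin{equation}\label{eq:det}
    \Pi(\vec x)^{-n}\leq f(\vec w)\prod_{i=1}^{n-1}f(\vec w+\vec p_i).
  \end{equation}
  By \eqref{eq:short}, the right-hand side is at most $n^n(1+\Delta)^{n-1}$.
\end{proof}

Now let $\gamma$ be any real number greater than the upper limit in \eqref{eq:main} (if that limit is infinite, there is nothing to prove). Then $\gamma>0$. Since $\cV$ is discrete and $|A\vec v|\asymp|\vec v|$, we have $1+\det\starw\ll|\vec w|^\gamma$ for all $\vec w\in\cW$, with a constant depending only on $A$ and $\gamma$. Proposition \ref{prop:main} yields
\[
  \Pi(\vec x)\gg|\vec x|^{-(n-1)\gamma/n}\qquad\text{for all nonzero }\vec x\in\La.
\]
Hence $\omega(\La)\leq(n-1)\gamma/n$, and Theorem \ref{t:main} follows.

\section{On a local form of Proposition \ref{prop:main}}\label{sec:local}

Bigushev and German derive their theorem from an estimate valid at \emph{every} vertex \cite[Proposition 1]{bigushev_german}. We did not need that estimate, but it too can be obtained from \eqref{eq:key}, in any dimension. We keep the notation and normalization of Section \ref{sec:proof}.

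\begin{proposition}\label{prop:local}
  There is a constant $c>0$, depending only on $n$, such that
  \[
    \det\starw\geq c\,\Pi(\vec w)^{-n/(n-1)}\qquad\text{for all }\vec w\in\cW.
  \]
\end{proposition}

The next lemma takes the place of Step 2. Its proof is a compactness version of Hensley's argument on interior lattice points of simplices \cite{hensley} (see also \cite{averkov}).

\begin{lemma}\label{l:hensley}
  There is a constant $B$, depending only on $n$, with the following property. If a vertex $\vec w\in\cW$ is written in terms of its edge vectors as $\vec w=\sum_{l=0}^n\lambda_l\vec p_{j_l}$, with all $\lambda_l\geq0$ and with repeated indices allowed, then $1+\sum_l\lambda_l\leq B$.
\end{lemma}

\begin{proof}
  Let $\cK\subset\cO$ be the polyhedron with vertex $\vec w$. Put $S=1+\sum_l\lambda_l$, $\beta_l=\lambda_l/S$ and $\vec q_l=\vec w+\vec p_{j_l}\in\cK$. Then
  \begin{equation}\label{eq:barycentric}
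    \vec w=\sum_l\beta_l\vec q_l,\qquad\sum_l\beta_l=1-\frac1S\,.
  \end{equation}
  Suppose that $S\to\infty$ along some sequence of lattices, vertices and representations. Passing to a subsequence, we may assume that $\beta_l\to\alpha_l$ for each $l$, where $\alpha_l\geq0$ and $\sum_l\alpha_l=1$.

  By Dirichlet's theorem on simultaneous approximation, there are integers $m\geq1$ and $m_0,\ldots,m_n$ with $|m\alpha_l-m_l|\leq\alpha_l/4$ for all $l$ (take $m_l=0$ when $\alpha_l=0$). These inequalities imply that $m_l\geq0$, that $\sum_lm_l=m$, and that $m_l\leq(m+\frac12)\beta_l$ for all $l$ sufficiently far along the sequence. For such a term of the sequence,
  \[
    \vec y=(m+1)\vec w-\sum_lm_l\vec q_l
    =\tfrac12\vec w+\sum_l\big((m+\tfrac12)\beta_l-m_l\big)\vec q_l
  \]
  is a nonzero lattice point of $\cO$, so $\vec y\in\cK$. But then $\vec w=(\vec y+\sum_lm_l\vec q_l)/(m+1)$ is a convex combination of points of $\cK$ in which some $\vec q_l\neq\vec w$ has positive weight. This is impossible for a vertex.
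\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
  Put $\Delta=\det\starw$ and $f(\vec y)=\sum_jy_j/w_j$, and fix an edge vector $\vec p_i$. By \eqref{eq:key} and Carath\'eodory's theorem for cones, $\vec w-\Delta^{-1}\vec p_i$ is a nonnegative combination of $n$ edge vectors. So Lemma \ref{l:hensley} applies with $j_0=i$ and $\lambda_0=\Delta^{-1}$, and in \eqref{eq:barycentric} we have $\beta_0\geq(B\Delta)^{-1}$. Since every $f(\vec q_l)$ is nonnegative,
  \[
    f(\vec w+\vec p_i)\leq f(\vec w)/\beta_0\leq nB\Delta.
  \]
  The derivation of \eqref{eq:det} did not use the minimality of $\vec w$, so we may apply it with $\vec x=\vec w$. This gives $\Pi(\vec w)^{-n}\leq n^n(B\Delta)^{n-1}$, as required.
\end{proof}

\end{document}
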